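\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tb}{\tilde b}
\newcommand{\tx}{\tilde x}
\newcommand{\tr}{\tilde r}
\newcommand{\tu}{\tilde u}
\newcommand{\tbe}{\tilde\beta}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\centerline{\Large\bf Exact One-Point Functions of Fractional}
\vskip .4cm
\centerline{\Large\bf Supersymmetric Liouville Theory with Boundary}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
We determine the disk one-point functions of Liouville theory with $\Z_p$ fractional supersymmetry, for every $p$ and every exponential primary field. The case $p=2$ is $N=1$ super-Liouville theory. Functional equations are derived on the pseudosphere and for a boundary action. For irrational $b^2$ we classify the pseudosphere solutions of definite gluing type with a nonzero degenerate one-point function. For the boundary action we obtain the exact dependence on the boundary cosmological constant. We prove that the residues of the order-field one-point functions equal the screening integrals to all orders in the bulk and boundary couplings. Both families are shown to satisfy Cardy's condition.

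\section{Introduction}

Liouville field theory (LFT) is the simplest interacting conformal field theory with a continuous spectrum. Functional relations generated by degenerate fields \cite{Teschner} give its one-point functions for a continuous family of boundary conditions (BCs), defined by a boundary action \cite{FZZ}, and for a discrete family, defined on the pseudosphere \cite{ZZ}. The first formula has since been proved probabilistically \cite{Ang}.

Ahn, Rim and Stanishkov \cite{ARS} and Fukuda and Hosomichi \cite{FH} extended these results to the $N=1$ super-LFT. The second paper also covers both gluings of the supercurrent and the boundary two-point functions. More recent work treats the modular kernel and the torus bootstrap \cite{recent}. In \cite{ARS} the solutions are exhibited without a uniqueness proof and are tested up to second order in the boundary coupling. The extension to fractional supersymmetry is posed there as a problem.

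The theory in question is the parafermionic LFT (PLFT), in which a $\Z_p$ parafermion \cite{ZF} replaces the Majorana fermion. Its symmetry is generated by the stress tensor and a nonlocal current $G$ of spin $(p+4)/(p+2)$ \cite{coset}. The bulk reflection amplitudes \cite{BF} and three-point functions \cite{BFL} are known. We know of no determination of its boundary one-point functions for $p\ge3$. The difficulty is that the operator product expansion (OPE) of a degenerate field has four channels and does not close on the order fields.

In this paper we solve this problem for all $p$. We treat all parafermionic primaries together and use the $SU(2)_p$ Ward identity instead of those of $G$. The results are Eqs.(\ref{ZZsol}), (\ref{FZZsol}) and (\ref{muB}). We also prove a uniqueness statement and an all-orders comparison with perturbation theory, which to our knowledge are new for $p=2$ as well. The functional equations rest on the bootstrap assumptions used in \cite{FZZ,ZZ,ARS}, which are listed in sect.2. The solution of these equations and the evaluation of the screening integrals need no further assumption.

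Sect.2 treats the pseudosphere and sect.3 the boundary action. Sect.4 relates the results to the modular $S$-matrix, and sect.5 contains some comments.

\section{One-Point Functions of PLFT on a Pseudosphere}

The Lagrangian and central charge are
\begin{equation}
{\cal L}={\cal L}_{\rm PF}+\frac1{4\pi}(\partial_a\phi)^2-\mu\,\psi\bar\psi e^{2b\phi},\qquad
c=\frac{3p}{p+2}+6Q^2 ,
\end{equation}
where $\psi$ is the first parafermion current. Throughout, $b>0$ and $b^2$ is irrational. We set
\[
\tb=\frac1{pb},\qquad Q=b+\tb,\qquad \beta=bQ,\qquad \tbe=\tb Q,\qquad \gamma(z)=\frac{\Gamma(z)}{\Gamma(1-z)},
\]
\begin{equation}
\kappa^2=\frac{\pi\mu\gamma(\beta)}p,\qquad \kappa=(pb^2)^{1/p}\Lambda^{1/2},\qquad K=\frac{\Gamma(1-2\beta)}{\Gamma(1-\beta)} .
\end{equation}

The primary fields are $V=V_{l,m}(\alpha)=\varphi_{l,m}e^{2\alpha\phi}$, with $0\le l\le p$ and $l+m$ even. The $\varphi_{l,m}=\varphi_{p-l,m\pm p}$ are the spinless parafermionic primaries, with unit two-point functions and non-negative structure constants. Each has a label with $|m|\le l$, and in that label
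\[
\Delta=\frac{l(l+2)}{4(p+2)}-\frac{m^2}{4p}+\alpha(Q-\alpha).
\]
Only the order fields $\sigma_k=\varphi_{k,k}=\varphi_{p-k,k-p}$ have more than one such label. We trade $(m,\alpha)$ for
\begin{equation}
q=Q-2\alpha,\qquad \beta x=bq-\frac mp,\qquad \tbe\tx=\tb q+\frac mp ,
\end{equation}
so that $q=bx+\tb\tx$ and $m=\tx-x$. The one-point function is $\langle V(z)\rangle=U(V)/|z-\bar z|^{2\Delta}$.

The basic degenerate field is $\Phi=V_{1,-1}(-b/2)$. We make the following standard assumptions.
\begin{itemize}
\item[(i)] The OPE coefficients of $\Phi$, and the chiral blocks containing it, are given by free-field integrals with at most one screening insertion.
\item[(ii)] The theory is invariant under $b\leftrightarrow\tb$, $m\to-m$, with $\Lambda^{1/b}$ fixed. This is the duality of \cite{BFL}.
\item[(iii)] $V$ is proportional to $V^*=V_{l,-m}(Q-\alpha)$. The coefficient is meromorphic in $\alpha$ and equals $-1$ at $l=m=q=0$. The function $U$ is also meromorphic in $\alpha$.
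\end{itemize}

We represent the parafermions in the $SU(2)_p$ WZW model, where $J^+$ is $\sqrt p\,\psi$ times a $U(1)$ exponential. Let $g_\pm$ be the spin-$\frac12$ chiral vertex operator from the module $l$ to the module $l+\delta$, $\delta=\pm1$. We normalize it and its adjoint by
\[
\langle l+\delta,m\pm1|g_\pm(1)|l,m\rangle=c_\pm,\qquad
\langle l,m|g_\mp(1)|l+\delta,m\pm1\rangle=\mp c_\pm ,
\]
where $c_\pm$ are Clebsch--Gordan coefficients. The current Ward identity gives
\begin{equation}
\langle l+\delta,m+1|J^+(w)g_-(1)|l,m\rangle
=c_+\left[\frac1{w-1}+\frac{\delta(l+1)-1-m}{2w}\right].
\label{ward}
\end{equation}
The second residue follows by acting on $|l,m\rangle\otimes|+\rangle$ with $2\vec J\cdot\vec s$, whose eigenvalue in this channel is $(\delta(l+1)-1)/2$.

The OPE $\Phi\times V$ contains the fields
\[
V_{\epsilon\delta}=V_{l+\delta,m-\epsilon}(\alpha-\epsilon b/2),\qquad \epsilon,\delta=\pm1,\quad 0\le l+\delta\le p ,
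\]
in which $x$ is shifted by $\epsilon$ and $\tx$ is unchanged. For now we assume $|m|\le l$ and $|m-\epsilon|\le l+\delta$. Define
\[
\xi_\epsilon=\frac{x+\tx+\epsilon+\epsilon\delta(l+1)}{2x+\epsilon-1}.
\]
The channel $\epsilon=+$ needs no screening. For $\epsilon=-$, the chiral integrand is Eq.(\ref{ward}) times $w^{\beta(x-1)}(w-1)^\beta$, and an integration by parts replaces the bracket by $\xi_-/(w-1)$. With $C_\delta$ the WZW structure constant, we find
\begin{equation}
C_{+\delta}=C_\delta\,c_-^2,\qquad
C_{-\delta}=C_\delta\,c_+^2\,\kappa^2\xi_-^2\,\frac{\gamma(\beta(x-1)+1)}{\gamma(\beta x+1)} .
\label{ope}
\end{equation}

Now consider $\langle\Phi V\rangle$ on the disk. Put $V$ and its reflected image at $0$ and $\infty$, and $\Phi$ and its image at $\eta\in(0,1)$ and $1$. Up to a common factor, a power of $\eta$ times a power of $1-\eta$, the blocks are
\begin{equation}
I_j=\int dw\,|w|^{\beta(x-1)}|w-\eta|^\beta|w-1|^\beta\,
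\langle l,m|J^+(w)g_-(1)g_-(\eta)|l,m\rangle_\delta .
\end{equation}
Here $j=1,\dots,4$ labels the intervals $(-\infty,0)$, $(0,\eta)$, $(\eta,1)$, $(1,\infty)$, and the integrals are continued analytically in the exponents. The channel $\epsilon=+$ is $I_4$ and the channel $\epsilon=-$ is $I_2$. By Eq.(\ref{ward}) and the same integration by parts, their leading coefficients at $\eta\to0$ are the beta functions
\[
N_+=c_-^2\,\xi_+B\big(\beta,-\beta(x+1)\big),\qquad
N_-=c_+^2\,\xi_-B\big(\beta,\beta(x-1)+1\big).
\]
The two-point function is the sum of the normalized blocks $I_4/N_+$ and $I_2/N_-$ with weights $C_{\epsilon\delta}U(V_{\epsilon\delta})$.

Closing the contour in the upper and in the lower half plane gives
\begin{equation}
I_2\equiv I_4\equiv-\frac{I_3}{2\cos\pi\beta}\qquad\mbox{modulo multiples of } I_1 .
\end{equation}
As $\eta\to1$, the boundary identity operator comes only from $I_3$, with the two $g$'s in the WZW vacuum channel. The spin-1 channel of $I_3$ gives the boundary field $G$, and the exponents of $I_1$ differ from these by irrational numbers.

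Let $D_\delta$ be the coefficient of the vacuum block in $\langle l,m|g_+(1)g_-(\eta)|l,m\rangle_\delta$. In the vacuum channel the current insertion tends to $D_\delta[(w-1)^{-1}-(w-\eta)^{-1}]$, times the leading power of $1-\eta$. Hence $I_2$ and $I_4$ both contain the identity block with coefficient
\[
\frac{D_\delta B(\beta,\beta)}{2\cos\pi\beta}=D_\delta K\,\Gamma(\beta).
\]

Only the product $C_\delta D_\delta$ is needed, and the WZW model fixes it. Put
\begin{equation}
t_L(l)=\frac{\sin\frac{\pi(L+1)(l+1)}{p+2}}{\sin\frac{\pi(L+1)}{p+2}},\qquad d_l=t_0(l),\qquad
B^L_l=\frac{t_L(l)}{\sqrt{d_l}} .
\end{equation}
The $B^L_l$, $0\le L\le p$, are the one-point coefficients of Cardy's BCs. They obey the factorization constraint $\sum_\delta C_\delta D_\delta B^L_{l+\delta}=B^L_1B^L_l$ \cite{Cardy}. Since $t_L(l+1)+t_L(l-1)=t_L(1)t_L(l)$ and the $t_L$ form a basis, we get
\[
C_\delta D_\delta=\sqrt{d_{l+\delta}/(d_ld_1)} .
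\]

Let $R$ be the coefficient of the identity in the boundary expansion of $\Phi$. Collecting the factors, the Clebsch--Gordan coefficients cancel and we obtain
\begin{equation}
R\,U(V)=K\sum_\delta\sqrt{\frac{d_{l+\delta}}{d_ld_1}}
\left[\frac{\Gamma(-\beta x)\,U(V_{+\delta})}{\xi_+\,\Gamma(-\beta(x+1))}
+\frac{\kappa^2\xi_-\,\Gamma(-\beta x)\,U(V_{-\delta})}{\Gamma(-\beta(x-1))}\right].
\label{four}
\end{equation}

All the coefficients in this equation can be absorbed into one function. For $|m|\le l$ define
\begin{equation}
\Omega(V)=-\frac{2Q}{p\sqrt{d_l}}\,\Lambda^{\frac q{2b}}(pb^2)^{-\frac mp}\,
\Gamma(-\beta x)\Gamma(-\tbe\tx)\,
\frac{\Gamma\big(\frac{x+\tx+l+2}2\big)\Gamma\big(\frac{x+\tx-l}2\big)}{\Gamma(x)\Gamma(\tx)} .
\label{Omega}
\end{equation}
The last ratio equals $\tx$ for $m=l$ and $x$ for $m=-l$. Therefore both labels of an order field give the same value,
\begin{equation}
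\Omega(\sigma_ke^{2\alpha\phi})=\frac{2b}{\sqrt{d_k}}\,\Lambda^{\frac q{2b}}(pb^2)^{-\frac kp}\,
\Gamma\Big(\frac kp-bq\Big)\Gamma\Big(1-\frac kp-\tb q\Big).
\label{Omegak}
\end{equation}
By $\Gamma(z+1)=z\Gamma(z)$, the coefficient of $U(V_{\epsilon\delta})$ in Eq.(\ref{four}) is $K\kappa\,d_1^{-1/2}\,\Omega(V)/\Omega(V_{\epsilon\delta})$. Writing $U=\Omega f$, we arrive at
\begin{equation}
R\,f(V)=\frac{K\kappa}{\sqrt{d_1}}\sum_{\epsilon,\delta}f(V_{\epsilon\delta}).
\label{main}
\end{equation}

We assumed above that $|m-\epsilon|\le l+\delta$. This fails only when $V$ is an order field, and then it holds for the other label of $V$. That term is computed in the other label, so Eq.(\ref{main}) holds for every $V$. Since $\Omega$ is invariant under (ii), there is also a dual equation in which $\tx$ is shifted instead of $x$.

The reflection relation $V=\rho(V)V^*$ is compatible with the OPE when
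\[
C_{-\delta}(V)\,\rho(V_{-\delta})=\rho(V)\,C_{+\delta}(V^*).
\]
By Eq.(\ref{ope}), $\rho=\Omega(V)/\Omega(V^*)$ solves this relation and its dual. A quotient of two solutions has two incommensurate real periods and is constant, and (iii) fixes the constant. For $l=m=0$ this is the amplitude of \cite{BF}. Thus
\begin{equation}
f(V)=f(V^*).
\label{even}
\end{equation}

It remains to specify the gluing of the fractional supercurrent. We say that a BC has {\it type} $L$ if
\begin{equation}
f(V)=t_L(l)\,F(m,q),\qquad F(m+p,q)=(-1)^LF(m,q).
\label{type}
\end{equation}
The second condition expresses $\varphi_{l,m}=\varphi_{p-l,m+p}$. Types $L$ and $p-L$ are related by $F\to(-1)^mF$. For $p=2$, Eq.(\ref{type}) is the usual Ward identity between $e^{2\alpha\phi}$ and its superpartner $V_{2,0}$. The types $L=0,2$ and $L=1$ are then the two signs in $G=\pm\bar G$.

Type $0$ follows if $R\ne0$ and $G$ is absent from the boundary expansion of $\Phi$. To see this, let $D'_\delta$ be the spin-1 analogue of $D_\delta$. Cardy's BC $L=0$ has no spin-1 boundary field, so $D'_\delta/D_\delta\propto\delta/d_{l+\delta}$. The absence of $G$ then says that $\sum_\epsilon f(V_{\epsilon\delta})/d_{l+\delta}$ is the same for both $\delta$. By Eq.(\ref{main}) this sum is a fixed nonzero multiple of $f(V)/d_l$. Comparing $l$ with $l+2$ shows that $f/d_l$ does not depend on $l$.

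For type $L$ with $2L\ne p$ we have $t_L(1)\neq0$, and we can write
\begin{equation}
R=2\cos u\;K\kappa B^L_1 .
\label{Ru}
\end{equation}
With a dual constant $\tu$, the functional equations become
\begin{align}
F(m-1,q+b)+F(m+1,q-b)&=2\cos u\,F(m,q),\nonumber\\
F(m+1,q+\tb)+F(m-1,q-\tb)&=2\cos\tu\,F(m,q).
\label{two}
\end{align}
Elementary solutions, with $s\in\mathbb C$ and $M\in\Z_{2p}$, are
\begin{equation}
e_{s,M}=e^{i\pi(sq+Mm/p)}=e^{i(ux+\tu\tx)},\qquad
u=\pi\Big(sb-\frac Mp\Big),\quad \tu=\pi\Big(s\tb+\frac Mp\Big).
\label{exps}
\end{equation}
As $b/\tb$ is irrational, $e^{iu}=e^{i\tu}=1$ forces $s=0$ and $M=0$. So $e_{s,M}$ is determined by its values on the lattice $(x,\tx)\in\Z^2$. We need two facts.

(a) {\it Every meromorphic solution of Eqs.(\ref{two}) of type $L$ is a finite sum of functions $e_{s,M}$ with $M\equiv L$ mod $2$, multiplied by polynomials in $q$.}

The two shift operators commute, and each obeys a quadratic equation on the solution space. A common eigenfunction is multiplied by constants under $q\to q+2pb$ and $q\to q+2p\tb$. For each $m$ its logarithmic derivative has dense periods, so it is a constant, fixed by the eigenvalues. The solution space is therefore finite dimensional. It is invariant under translations of $q$, so it consists of exponential polynomials. A finite Fourier transform in $m$ gives (a).

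(b) {\it Suppose $e_{s,M}$ and $e_{s',M'}$, with $M\equiv M'$ mod $2$, have exponents $(u,\tu)$ and $(-u,\tu)$ mod $2\pi$. Then $e_{s,M}=(\pm1)^m e^{i\pi(r\beta x+\tr\tbe\tx)}$ with $r,\tr\in\Z$.}

The quotient has exponents $(2u,0)$. By Eq.(\ref{exps}) this requires $s-s'=2rb$ and $M-M'\equiv-2r$ mod $2p$, whence $u\equiv\pi r\beta$ mod $\pi$. In the same way the product gives $\tu\equiv\pi\tr\tbe$ mod $\pi$. Now $e^{i\pi(r\beta x+\tr\tbe\tx)}=e_{rb+\tr\tb,\,\tr-r}$. The remaining factor squares to one, so it is $e_{0,0}$ or $e_{0,p}=(-1)^m$.

On the pseudosphere the boundary is infinitely far away and $\langle\Phi V\rangle$ factorizes \cite{ZZ}. Thus $U({\bf 1})=1$ and $R=U(\Phi)$. We assume $R\ne0$, so that $\cos u\neq0$.

Regard $F$ as a function on the lattice, where $\bf 1$ sits at $(1,1)$ and $\Phi$ at $(2,1)$. Eq.(\ref{Omega}) gives $\Omega(\Phi)/\Omega({\bf 1})=K\kappa/\sqrt{d_1}$. The condition $R=U(\Phi)$ therefore reads $F(2,1)=2\cos u\,F(1,1)$, which by Eqs.(\ref{two}) means $F(0,1)=0$. The dual condition is $F(1,0)=0$. Eq.(\ref{even}) then gives
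\[
2\cos u\,F(0,0)=F(1,0)+F(-1,0)=0 .
\]
With these initial values, the two recursions yield on the lattice
\[
F(x,\tx)=F(1,1)\,\frac{\sin ux}{\sin u}\,\frac{\sin\tu\tx}{\sin\tu}.
\]

If $\sin u$ or $\sin\tu$ vanished, an exponential would have the coefficient $x$, $\tx$ or $x\tx$. None of these is a polynomial in $q$, contrary to (a). So all four exponentials $e^{i(\pm ux\pm\tu\tx)}$ occur, and (b) applies. We absorb the sign $(\pm1)^m$ by $L\to p-L$. The result is
\begin{equation}
\boxed{\;U_{r,\tr,L}(V)=\frac{\Omega(V)}{\Omega({\bf 1})}\;t_L(l)\,
\frac{\sin(\pi r\beta x)\,\sin(\pi\tr\tbe\tx)}{\sin(\pi r\beta)\,\sin(\pi\tr\tbe)}\;}
\label{ZZsol}
\end{equation}
with $r,\tr\ge1$, $0\le L\le p$ and $r-\tr+L$ even. Conversely, these functions satisfy Eqs.(\ref{main})--(\ref{type}), the dual equation and both factorization conditions. We have shown that {\it those with $2L\ne p$ are all the meromorphic solutions of definite type with $U(\Phi)\neq0$.} Those with $2L=p$ have $U(\Phi)=0$.

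For the order fields and the basic BC, Eq.(\ref{ZZsol}) reads
\[
U_{1,1,0}(\sigma_ke^{2\alpha\phi})=\sqrt{d_k}\,\Lambda^{-\frac\alpha b}(pb^2)^{-\frac kp}\,
\frac{\Gamma(1+\beta)\,\Gamma(\tbe)}{\Gamma\big(1-\frac kp+bq\big)\Gamma\big(\frac kp+\tb q\big)} .
\]
For $p=1$ we recover \cite{ZZ}. For $p=2$ the parameters $b,\alpha$ of \cite{ARS} are $\sqrt2$ times ours, and $k=0,1$ are the (NS) and (R) fields. The types $L=0,2$ give the two families found there, up to constant rescalings of $\mu$ and of the spin field.

\section{Bulk One-Point Function with Boundary}

We now impose the Neumann condition on $\phi$. On the parafermions we impose the B-type BC with label $L$ \cite{MMS}, which glues $\psi$ to $\bar\psi$. Then $\psi$ is a boundary field, and we can add the screening term
\begin{equation}
{\cal L}_B=-\mu_B\,\psi\,e^{b\phi}.
\end{equation}
For $p=2$ and $L=0$ this is the boundary action of \cite{ARS}. The Ward identity for $J^+$ gives the bulk--boundary coefficient $\langle\varphi_{1,-1}\,\psi\rangle=B^L_1/\sqrt p$, where we have chosen the phase of the boundary field $\psi$.

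As in \cite{FZZ,ARS}, $R$ is given by first-order perturbation theory:
\begin{equation}
R=\mu_B\frac{B_1^L}{\sqrt p}\int_{-\infty}^\infty dy\,|y-i/2|^{2\beta-2}
=\mu_B\frac{B^L_1}{\sqrt p}\,\frac{2\pi K}{\Gamma(1-\beta)} .
\end{equation}
We look for a solution of type $L$, with $2L\neq p$. By (a), Eqs.(\ref{two}) have a nonzero solution only if $u,\tu$ can be chosen of the form (\ref{exps}) with $L+M$ even. Suppose $s\notin b\Z+\tb\Z$. Then $\sin u\sin\tu\ne0$, so there are no polynomial factors. By (b), only $e_{s,M}$ and its inverse occur, and Eq.(\ref{even}) fixes their relative weight. The solution is thus unique up to normalization:
\begin{equation}
\boxed{\;U_{s,M,L}(V)=\Omega(V)\,t_L(l)\,\cos\pi\Big(sq+\frac{Mm}p\Big),\qquad L+M\ \mbox{even}.\;}
\label{FZZsol}
\end{equation}
Comparing $R$ with Eq.(\ref{Ru}) gives $\cos u=\pi\mu_B/[\sqrt p\,\kappa\,\Gamma(1-\beta)]$, and hence
\begin{equation}
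\boxed{\;\cos^2\pi\Big(sb-\frac Mp\Big)=\frac{\mu_B^2}{\mu}\,\sin\pi bQ .\;}
\label{muB}
\end{equation}
For $p=1$ and $p=2$ these formulas reduce to those of \cite{FZZ} and \cite{ARS,FH}, after matching normalizations. For $p=1$ our $\mu$ and $\mu_B$ have the opposite sign to those of \cite{FZZ}.

We next compare Eq.(\ref{FZZsol}) with perturbation theory. This part does not use assumptions (i)--(iii), and it includes $2L=p$. Fix $n\ge1$ and write $n=ph-k$ with $0\le k<p$. The integral over the zero mode of $\phi$ predicts a pole
\[
U(\sigma_ke^{2\alpha\phi})\simeq\frac{Z_n}{2\alpha+nb-Q}.
\]
Here $Z_n$ is the free-field disk correlator with $a$ bulk and $n-2a$ boundary screenings, summed over $a$.

Put the order field at the origin. Let $z_1,\dots,z_n$ list the bulk points $w_i$, their images $1/\bar w_i$, and the boundary points $e^{i\theta_j}$. For a set $S$ of indices let
\[
{\cal D}_S=\prod_{i<j\in S}(z_i-z_j)(z_i^{-1}-z_j^{-1}),
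\]
and write ${\cal D}$ for the full set. For a symmetric Laurent polynomial $Y$ of degree zero, define
\begin{equation}
{\cal I}_a[Y]=\int_{|w_i|<1}\prod_{i=1}^a\frac{d^2w_i}{|w_i|^2}\int_0^{2\pi}\prod_{j=1}^{n-2a}d\theta_j\;|{\cal D}|^{-\beta}\,Y(z).
\end{equation}

The integrand is singular when a cluster of points collides, or when $j$ bulk points approach the origin. In each case it is a power of the scale times a regular function. The exponent is an integer plus a nonzero multiple of $\beta$; the multiple is $2j(n-j)$ at the origin. As usual, we define the integral by continuing each such region analytically in $\beta$, which discards contact terms. The result is meromorphic in $\beta$, agrees with the ordinary integral when that converges, and vanishes on total derivatives.

To find the parafermion correlator, write $J^+$ as a sum of $p$ level-one currents, as in \cite{CGT}. Each level-one factor is a free-boson correlator ${\cal D}_S$. This gives the polynomial
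\[
P_n=\sum{\cal D}_{S_1}\cdots{\cal D}_{S_p},
\]
summed over all distributions of the $n$ points into $p$ labelled groups. The first $p-k$ groups have size $h$ and the last $k$ have size $h-1$. The same polynomials occur on the sphere \cite{BFL}.

Each bulk insertion carries a minus sign from the gluing $\bar J_j=-J_{-j}$. The field $\sigma_k$ at $U(1)$ charge $-n$ lies in the module $l=k$ for even $h$, and in $l=p-k$ for odd $h$. Its Cardy coefficient is therefore $(-1)^{Lh}B_k^L$. Altogether,
\begin{equation}
Z_n=(-1)^{Lh}B^L_k\,p^{-n/2}\sum_{0\le a\le n/2}\frac{(-\mu)^a\mu_B^{n-2a}}{a!\,(n-2a)!}\,{\cal I}_a[P_n].
\label{Zn}
\end{equation}

The first step is to remove the bulk screenings. We claim that for every $Y$
\begin{equation}
{\cal I}_a[Y]=\frac{(n-a-1)!}{(n-1)!}\,(4\sin\pi\beta)^{-a}\,{\cal I}_0[Y].
\label{reduce}
\end{equation}
On the integration domain $|{\cal D}|=(-1)^a{\cal D}$, and each $z_i\partial_i$ is a divergence-free vector field. Hence ${\cal I}_a[HY]=0$ for the Sutherland operator
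\[
H={\cal D}^{\beta}\sum_iz_i\partial_i\,{\cal D}^{-\beta}z_i\partial_i .
\]
This operator is triangular in the dominance order on the monomial symmetric functions $m_\lambda$, where $\lambda_1\ge\dots\ge\lambda_n$ are integers with sum zero. Its diagonal entries are $\sum_i\lambda_i^2-\beta\sum_{i<j}(\lambda_i-\lambda_j)$. For irrational $\beta$ they vanish only at $\lambda=0$. By induction, every $Y$ is a constant plus an element of the image of $H$, and the constant does not depend on $a$. It is therefore enough to prove Eq.(\ref{reduce}) for $Y=1$.

For this we use Theorem 1.2 of Ang, Remy and Sun \cite{Ang}. Consider ordinary LFT on the disk with coupling $\gamma_0\in(0,2)$ and $Q_0=\gamma_0/2+2/\gamma_0$, and one bulk insertion $\alpha_0\in(\gamma_0/2,Q_0)$. The theorem states that, at unit boundary length, the area is inverse-gamma distributed with shape $2(Q_0-\alpha_0)/\gamma_0$ and scale $1/(4\sin\frac{\pi\gamma_0^2}4)$.

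Take $\gamma_0^2=4\beta$ and shape $n$, which is allowed for $0<\beta<1/n$. Let $A$ and $\ell$ be the area and length of the field without its zero mode. Then ${\cal I}_a[1]=\langle A^a\ell^{n-2a}\rangle$ by Gaussian integration. The area at unit length is $A/\ell^2$, weighted by $\ell^n$. So ${\cal I}_a[1]/{\cal I}_0[1]$ is the $a$-th moment of that inverse-gamma law, namely $(4\sin\pi\beta)^{-a}\Gamma(n-a)/\Gamma(n)$. Continuation in $\beta$ proves Eq.(\ref{reduce}). As a check, for $n=2$ one has directly ${\cal I}_1[1]=\pi B(\beta,1-2\beta)$ and ${\cal I}_0[1]=4\pi^2\Gamma(1-2\beta)/\Gamma(1-\beta)^2$.

Now set
\[
y_\pm=\frac{\sqrt p\,\kappa\,\Gamma(1-\beta)}{2\pi}\,e^{\pm iu},\qquad\mbox{so that}\quad
y_++y_-=\mu_B,\quad y_+y_-=\frac\mu{4\sin\pi\beta}.
\]
By Eq.(\ref{reduce}) and Waring's formula,
\[
y_+^n+y_-^n=\sum_a\frac{n\,(n-a-1)!}{a!\,(n-2a)!}\,(-y_+y_-)^a(y_++y_-)^{n-2a},
\]
the sum in Eq.(\ref{Zn}) equals $(y_+^n+y_-^n)\,{\cal I}_0[P_n]/n!$.

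The second step is to evaluate the boundary integral. It is the norm of a multi-component Calogero--Sutherland ground state \cite{Forrester}, and we recall a short derivation. Let $g=-\beta$, and let $\langle\,,\rangle$ be the scalar product on the torus with weight ${\cal D}^g$ and measure $\prod d\theta_j/2\pi$. Fix one distribution of the points, with group sizes $n_c$, and let $\Pi$ be the product of the $p$ Vandermonde determinants. Then
\[
\frac{{\cal I}_0[P_n]}{n!}=(2\pi)^nG_n,\qquad G_n=\frac{\langle\Pi,\Pi\rangle}{\prod_cn_c!} .
\]

Consider the operator $Y\mapsto\langle Y,{\cal K}(y,\cdot)\rangle$ on polynomials, with
\[
{\cal K}(y,z)=\prod_i(1-y_iz_i)^{-1}\prod_{i,j}(1-y_iz_j)^{-g}.
\]
Sahi's Cauchy formula and the norm formula for the nonsymmetric Jack polynomials $E_\nu$ \cite{Jack} show that it is diagonal on the $E_\nu$. If the parts of $\nu$ are $\lambda_1\le\dots\le\lambda_n$, the eigenvalue is
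\begin{equation}
\frac{\Gamma(1+ng)}{\Gamma(1+g)^n}\prod_{j=1}^n\frac{(1+jg)_{\lambda_j}}{(1+(j-1)g)_{\lambda_j}},\qquad
(z)_j=\frac{\Gamma(z+j)}{\Gamma(z)}.
\label{jack}
\end{equation}
When the operator acts on $\Pi$, we may antisymmetrize $\cal K$ within each group. By Cauchy's determinant, the lowest term is then $\Pi(y)\Pi(z)/\prod_cn_c!$. So $\Pi$ is an eigenvector with eigenvalue $G_n$.

Every monomial of $\Pi$ has the exponents $\lambda_j=\lceil j/p\rceil-1$ in some order. By triangularity, $G_n$ is given by Eq.(\ref{jack}) for this $\lambda$. The product telescopes, and $1+pg=-pb^2$, so
\begin{equation}
G_n=\frac{\Gamma(h-n\beta)}{(h-1)!\;\Gamma(1-\beta)^n\,(-pb^2)^{h-1}} .
\end{equation}
Combining the two steps, we find
\begin{equation}
Z_n=2(-1)^{Lh}B^L_k\,\kappa^n\cos(nu)\,\frac{\Gamma(h-n\beta)}{(h-1)!\,(-pb^2)^{h-1}} .
\label{Zfinal}
\end{equation}

On the other side, take $q\to nb$ in Eqs.(\ref{Omegak}) and (\ref{FZZsol}). Then
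\begin{align*}
\Gamma\Big(1-\frac kp-\tb q\Big)&\simeq\frac{(-1)^{h-1}}{(h-1)!\,\tb\,(2\alpha+nb-Q)},&
\Gamma\Big(\frac kp-bq\Big)&\to\Gamma(h-n\beta),\\
\Lambda^{\frac q{2b}}(pb^2)^{-\frac kp}&\to\kappa^n(pb^2)^{-h},&
\cos\pi\Big(sq+\frac{Mk}p\Big)&\to(-1)^{Lh}\cos nu .
\end{align*}
Since $b/\tb=pb^2$, the residue is exactly Eq.(\ref{Zfinal}). Thus {\it Eq.(\ref{FZZsol}) reproduces the screening integrals of the order fields for all $n\ge1$, all $p$ and all $L$}, including the normalization and the relation (\ref{muB}). The dual screenings account in the same way for the other series of poles. The pole at $q=0$, $k=0$ belongs to both series and has residue $2$, as in the LFT.

\section{Boundary states for the PLFT}

The non-degenerate characters are
\[
\chi_{l,m,q}(\tau)=\chi^{\rm PF}_{l,m}(\tau)\,\frac{e^{2\pi i\tau P^2}}{\eta(\tau)},\qquad q=-2iP .
\]
For irrational $b^2$ the degenerate ones are \cite{coset}
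\[
\chi_{(r,\tr,L)}=\chi_{L,\,\tr-r,\,rb+\tr\tb}-\chi_{L,\,\tr+r,\,-rb+\tr\tb}\,.
\]
Let $S_{Ll}=S_{L0}\,t_L(l)$ be the $SU(2)_p$ modular matrix. The parafermionic modular matrix is $\sqrt{2/p}\,S_{Ll}\,e^{i\pi Mm/p}$. The characters are even in $m$ and in $q$, so a Gaussian integral gives
\[
\chi_A(-1/\tau)=\sum_{l,m}\int_{-\infty}^\infty dP\;S_A(V)\,\chi_{l,m,q}(\tau),
\]
where the sum runs over inequivalent $(l,m)$ and
\begin{align}
S_{(s,M,L)}&=\frac2{\sqrt p}\,S_{Ll}\cos\pi\Big(sq+\frac{Mm}p\Big),\nonumber\\
S_{(r,\tr,L)}&=-\frac4{\sqrt p}\,S_{Ll}\sin(\pi r\beta x)\sin(\pi\tr\tbe\tx).
\label{S}
\end{align}
Here $(s,M,L)$ stands for the character $\chi_{L,M,s}$. Both Eq.(\ref{ZZsol}) and Eq.(\ref{FZZsol}) are therefore proportional to $\Omega S_A$.

Cardy's condition is a test of $\Omega$, which was computed without modular input. Call the last ratio in Eq.(\ref{Omega}) $W$, and let $j=(l+m)/2$. Then
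\[
W(V)=\frac{x(x+1)\cdots(x+j)}{(\tx-1)\cdots(\tx-j)},\qquad
W(V^*)=-\frac{\tx(\tx-1)\cdots(\tx-j)}{(x+1)\cdots(x+j)} .
\]
Their product is $-x\tx$. Using $\Gamma(z)\Gamma(-z)=-\pi/(z\sin\pi z)$ and $\beta\tbe=Q^2/p$, we get
\begin{equation}
\Omega(V)\Omega(V^*)=\frac{-4\pi^2}{p\,d_l\sin(\pi\beta x)\sin(\pi\tbe\tx)}
=\frac{16\pi^2S_{00}}{p^{3/2}}\,\frac1{S_{(1,1,0)}(V)} .
\end{equation}
The wave functions $\Psi_A=p^{3/4}\,\Omega S_A/(4\pi\sqrt{S_{00}})$ thus give the annulus amplitudes
\begin{equation}
Z_{A,B}=\sum_{l,m}\int dP\,\Psi_A(V)\Psi_B(V^*)\,\chi_{l,m,q}(\tau)
=\sum_{l,m}\int dP\,\frac{S_AS_B}{S_{(1,1,0)}}\,\chi_{l,m,q}(\tau).
\end{equation}

For a discrete BC $A$, the ratio $S_A/S_{(1,1,0)}$ is a product of three $SU(2)$ characters. Expanding the products, with all characters below evaluated at $-1/\tau$, we obtain
\begin{align}
Z_{(r_1,\tr_1,L_1),(r_2,\tr_2,L_2)}&=\sum_{r\in r_1\times r_2}\ \sum_{\tr\in\tr_1\times\tr_2}\ \sum_{L\in L_1\times L_2}\chi_{(r,\tr,L)},\\
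Z_{(r,\tr,L_1),(s,M,L_2)}&=\sum_{j,\tilde\jmath}\ \sum_{L\in L_1\times L_2}\chi_{L,\,M+\tilde\jmath-j,\,s+jb+\tilde\jmath\tb}\,.
\end{align}
Here $r_1\times r_2$ is the $SU(2)$ tensor product labelled by dimensions, and $L_1\times L_2$ is $SU(2)_p$ fusion. The index $j$ runs over $1-r,3-r,\dots,r-1$, and $\tilde\jmath$ runs over $1-\tr,3-\tr,\dots,\tr-1$. All multiplicities are non-negative integers, and $(1,1,0)$ is the vacuum BC.

\section{Conclusions}

We have obtained the one-point functions of the PLFT for every $p$, on the pseudosphere and with a boundary action. The bosonic and $N=1$ results are the first two members of this family. The one-point function always factorizes into the universal function $\Omega$ and a modular $S$-matrix element. The dependence on $\mu_B$ has a simple origin. By Eq.(\ref{reduce}), bulk screenings reduce to boundary ones with coefficients that do not depend on the parafermion correlator, so the residues are Chebyshev polynomials in $\mu_B/\sqrt\mu$ for all $p$.

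Several limitations remain. We have not constructed the path integral, and the formulas away from their poles rest on the bootstrap assumptions. The uniqueness statements require irrational $b^2$, a definite gluing type and $2L\ne p$. For $2L=p$ the field $\Phi$ does not couple to the boundary identity, and another degenerate field would be needed. The sewing constraints that involve generic boundary operators have not been checked. They require the boundary two-point and bulk--boundary functions of the PLFT, which would be the natural next quantities to compute.

\end{document}
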